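\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}

\title[Weak tiling in cyclic groups]{Weak Tiling in Cyclic Groups of Square-Free Order:\\ Weak Tiles That Do Not Tile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every tile and every spectral set is a weak tile in the sense of Lev and Matolcsi. In cyclic groups of square-free order, tiles and spectral sets are now known to coincide. We prove that weak tiling does not characterize them. There are weak tiles in such groups whose disjoint translates cover only an arbitrarily small proportion of the group. Our examples have no positive definite complement. For such complements we prove a result in the opposite direction: they force tiling when the prime factors grow rapidly. This gives cyclic groups with arbitrarily many prime divisors in which every positive definite weak tile is a tile.
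\end{abstract}

\maketitle

\section{Introduction}

A bounded measurable set $\Omega\subseteq\mathbb R^d$ is called \emph{spectral} when $L^2(\Omega)$ has an orthogonal basis of exponentials. Fuglede \cite{Fug} conjectured that these sets are exactly the translational tiles. Lev and Matolcsi \cite{LM} proved the conjecture for convex bodies by showing that every spectral set tiles in a fractional sense. This raised the question of how far fractional tiling is from proper tiling; see \cite{KLM,KMMS}.

A non-empty set $A\subseteq\Z_N$ is a \emph{tile} if $A\oplus C=\Z_N$ for some set $C$. It is a \emph{weak tile} if there is a function $f$ on $\Z_N$ with
\begin{equation}\label{eq:weak}
 f\ge0,\qquad f(0)=1,\qquad 1_A*f=1 .
\end{equation}
We call $f$ a \emph{weak complement} of $A$. If also $\widehat f\ge0$, then $f$ is a \emph{pd-complement} and $A$ is a \emph{pd-tile}. Tiles and spectral sets are pd-tiles \cite{KMMS}. Evaluating \eqref{eq:weak} on $A$ shows that every weak complement vanishes on $(A-A)\setminus\{0\}$.

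Kiss, Londner, Matolcsi and Somlai \cite{KLMS} asked whether every pd-tile in a cyclic group is a tile, and proved this for prime power orders. Fan and Kiss \cite{FK} extended the result to orders $p^aq^b$, and gave a counterexample for $N=2^5\cdot3^4\cdot5^3$. A weak tile of $60$ integers that is not a tile is reported in \cite[Section~3.4]{WT}. Weak complements of genuine tiles that violate the Coven--Meyerowitz condition (T2) are constructed in \cite{KMaMS}.

The example of Fan and Kiss is assembled from two tiles with a common pd-complement and no common tiling complement. This is impossible when $N$ is square-free, because then every tile $A$ tiles with the subgroup $|A|\Z_N$; see \cite{Shi}. Spectral sets supply no example either. Fuglede's conjecture was proved for square-free orders with rapidly growing prime factors by Somlai \cite{Som}, and for all square-free orders by Tan and Zhang \cite{TZ}. To our knowledge, the following question has remained open:
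\[
 \text{if $N$ is square-free, is every weak tile of $\Z_N$ a tile?}
\]
Our main result gives a negative answer.

\begin{thm}\label{thm:main}
Let $x$ be sufficiently large, and let $N$ be a square-free number divisible by every prime in $[\log x,x]$. Then $\Z_N$ contains a weak tile $A$ such that any family of pairwise disjoint translates of $A$ covers at most $O(N/\log x)$ elements. The set $A$ is not a tile, not spectral, and not a pd-tile.
\end{thm}

In particular, $N$ may be taken coprime to any given integer.

Theorem~\ref{thm:main} does not decide the corresponding question for pd-tiles, which we leave open for general square-free $N$. We answer it positively when the primes grow rapidly. Let $\mathrm{CC}(n)$ be the statement that every family of subsets of $\Z_n$ with a common pd-complement has a common tiling complement.

\begin{thm}\label{thm:pd}
If $p>n$ is prime and $\mathrm{CC}(n)$ holds, then $\mathrm{CC}(np)$ holds.
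\end{thm}

When $n$ has at most two prime divisors, every pd-tile of $\Z_n$ is a tile, and tiles with a common pd-complement have a common tiling complement \cite[Theorem~1.2 and Lemma~3.1]{FK}. Thus $\mathrm{CC}(n)$ holds for these $n$, and induction gives the following.

\begin{cor}\label{cor:pd}
Let $N=N_0r_1\cdots r_s$, where $N_0$ has at most two distinct prime divisors and each $r_j$ is a prime exceeding $N_0r_1\cdots r_{j-1}$. Then every pd-tile of $\Z_N$ is a tile.
\end{cor}

Section~\ref{sec:cyc} defines the set $A$ and uses the three primes theorem to produce many cyclotomic divisors of its mask polynomial. Section~\ref{sec:con} solves \eqref{eq:weak} at the points that are zero in all but at most one of the large prime coordinates. The cyclotomic divisors then extend this partial solution to the whole group, which proves Theorem~\ref{thm:main}. Section~\ref{sec:ind} proves Theorem~\ref{thm:pd} and can be read independently.

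\section{Cyclotomic divisibility and step functions}\label{sec:cyc}

\subsection{Step functions}
Let $M$ be square-free and identify $\Z_M$ with $\prod_{p\mid M}\Z_p$. The \emph{support} of an element is the set of primes at which its coordinate is non-zero. As in \cite{KLMS}, a \emph{step function} is a function that depends only on the support. We write $g(K)$ for its value on the elements with support $K$.

For a set $D$ of prime divisors of $M$, put
\[
 \kappa_D(K)=\prod_{p\in K\setminus D}\frac{-1}{p-1}.
\]
This is the average of the characters of order $M/\prod_{p\in D}p$. The functions $\kappa_D$ form a basis of the space of step functions, and the coefficient of the constant one is the mean. If $1_A$ is a step function, then
\begin{equation}\label{eq:eigen}
 1_A*\kappa_D=\widehat A(D)\,\kappa_D,\qquad\text{where }\ \widehat A(D)=\sum_{a\in A}\kappa_D(a).
\end{equation}
The equation $\widehat A(D)=0$ says that the cyclotomic polynomial of order $M/\prod_{p\in D}p$ divides the mask polynomial $\sum_{a\in A}X^a$.

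On a single factor $\Z_p$ we have
\[
 1_{\{0\}}=\tfrac1p\kappa_{\{p\}}+\tfrac{p-1}p\kappa_\emptyset,\qquad
 1_{\Z_p\setminus\{0\}}=\tfrac{p-1}p\bigl(\kappa_{\{p\}}-\kappa_\emptyset\bigr).
\]
Taking products, we see that if $M$ has $k$ prime factors, then
\begin{equation}\label{eq:wiener}
 g=\sum_D\eta_D\kappa_D\quad\Longrightarrow\quad\sum_D|\eta_D|\le3^k\|g\|_\infty .
\end{equation}

\subsection{The set and its cyclotomic divisors}
Let $Y$ be large. All implied constants are absolute, and $o(1)$ refers to $Y\to\infty$, uniformly in all other choices. Put $P=4\log Y$. Let $\PP$ be the set of primes in $(P,2P]$, let $k=|\PP|$, and let $n$ be the product of these primes. By the prime number theorem,
\begin{equation}\label{eq:param}
 n=Y^{4+o(1)},\qquad k=o(P),\qquad 3^k=Y^{o(1)},\qquad P\le k^{1.1}.
\end{equation}

Let $I=\{1\}\cup\PP$. Write $[1]=\emptyset$ and $[p]=\{p\}$ for $p\in\PP$. For $p\in I$, let $O_p\subseteq\Z_n$ be the set of elements with support $[p]$. Thus $O_1=\{0\}$, and $|O_p|=p-1$ for $p\in\PP$.

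Let $\QQ_1$ be the set of primes in $(Y/\log^5Y,\,Y]$. For $p\in\PP$, choose pairwise disjoint sets $\QQ_p$, each consisting of $\lfloor Y/(P\log Y)\rfloor$ primes from $(Y,2Y]$. There are enough primes because $k=o(P)$. Put $\QQ=\bigcup_{p\in I}\QQ_p$ and $m=\prod_{q\in\QQ}q$. Note that $|\QQ|\le Y$, and that $q=Y^{1+o(1)}$ for all $q\in\QQ$.

Let $C_p\subseteq\Z_m$ be the union of the coordinate axes $\Z_q$ with $q\in\QQ_p$. Our set is
\[
 A=\bigcup_{p\in I}O_p\times C_p\ \subseteq\ \Z_n\times\Z_m .
\]
Put $W_p=|C_p|-1=\sum_{q\in\QQ_p}(q-1)$ and $\alpha=1/|A|$. For every $p\in I$ we have $|O_p|W_p\asymp Y^2/\log Y$. Hence
\begin{equation}\label{eq:size}
 |A|\asymp\frac{kY^2}{\log Y},\qquad \alpha=Y^{-2+o(1)},\qquad \alpha|O_p|W_p\asymp\frac1k .
\end{equation}

For the rest of this section, fix a \emph{proper} subset $D$ of $\PP$. Put $c_1=1$, $c_p=p-1$ for $p\in D$, and $c_p=-1$ for $p\in\PP\setminus D$. For $S\subseteq\QQ$,
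\begin{equation}\label{eq:linear}
 \widehat A(D\cup S)=\sum_{p\in I}c_p\Bigl(1-|\QQ_p|+\sum_{q\in S\cap\QQ_p}q\Bigr)=b+\sum_{q\in S}y_q ,
\end{equation}
where $b=\sum_pc_p(1-|\QQ_p|)$ and $y_q=c_pq$ for $q\in\QQ_p$. The integers $|b|$ and $|y_q|$ are at most $R=\lceil4PY\rceil$. So cyclotomic divisors of $A$ come from solutions of a linear equation in primes.

We record these solutions by real polynomials in variables $z_q$, $q\in\QQ$. The \emph{weight} of a monomial $\prod_q z_q^{\xi_q}$ is $\sum_q y_q\xi_q$. A polynomial has weight $j$ if all its monomials do. Let $\one$ be the point with all coordinates equal to $1$, and let $\Psi^+$ be obtained from $\Psi$ by taking absolute values of the coefficients. Define
\[
 d_i(\Psi)=\max_{q_1,\dots,q_i\in\QQ}\partial_{q_1}\cdots\partial_{q_i}\Psi^+(\one),\qquad
 \|\Psi\|=\sum_{i=0}^4\frac{Y^i}{i!}\,d_i(\Psi).
\]
The indices in the maximum need not be distinct. This norm is submultiplicative by the Leibniz rule. The same rule gives
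\[
 d_i\Bigl(\sum_qz_q\Psi_q\Bigr)\le|\QQ|\max_qd_i(\Psi_q)+i\max_qd_{i-1}(\Psi_q),
\]
and therefore
\begin{equation}\label{eq:avg}
 \Bigl\|\sum_qz_q\Psi_q\Bigr\|\le10\,Y\max_q\|\Psi_q\|.
\end{equation}

We use Vinogradov's theorem in the following form \cite[Chapter~3]{Vau}: every sufficiently large odd integer $e$ has $\gg e^2/\log^3e$ representations as a sum of three primes.

\begin{lem}\label{lem:Z}
For every integer $j$ with $|j|\le2R$ there is a polynomial $Z_j$ of weight $j$ such that $Z_j(\one)=1$ and $\|Z_j\|\le Y^{o(1)}$.
\end{lem}

\begin{proof}
We draw a random sequence of primes from $\QQ$, with repetitions allowed, whose weights $y_q$ add up to $j$. Let $e$ denote $j$ minus the total weight drawn so far. Fix $p\in\PP\setminus D$.

In the first stage, while $e<Y/2$, draw a uniformly random element of $\QQ_p$. Each draw increases $e$ by more than $Y$. In the second stage, while $e>Y$, draw a uniformly random prime from $(Y/20,Y/10]$. These two stages take $O(P)$ draws, each from a set of size $Y^{1-o(1)}$, and they end with $Y/2\le e\le Y$.

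In the third stage, let $\nu\in\{5,6\}$ have the parity of $e$. Choose uniformly a $\nu$-tuple of primes from $\QQ_1$ with sum $e$. There are at least $Y^{\nu-1-o(1)}$ such tuples. Indeed, the first $\nu-3$ entries can be chosen freely in $(Y/20,Y/10]$, leaving an odd number in $[Y/5,Y]$. This number has $\gg Y^2/\log^3Y$ representations as a sum of three primes, and only $O(Y^2/\log^5Y)$ of them use a prime outside $\QQ_1$. On the other hand, prescribing $i\le4$ entries leaves at most $Y^{\nu-1-i}$ tuples.

Label each draw by its stage and its position within that stage. We have shown that any $i\le4$ distinct draws take prescribed values with probability at most $Y^{-i+o(1)}$. Let $Z_j$ be the expectation of the product of the variables drawn. Then $\partial_{q_1}\cdots\partial_{q_i}Z_j(\one)$ is the expected number of ordered $i$-tuples of distinct draws with values $q_1,\dots,q_i$. Hence $d_i(Z_j)\le O(P)^iY^{-i+o(1)}$, as required.
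\end{proof}

Put $t_q=z_q-1$, and let $\mm$ be the ideal generated by the $t_q$. We next isolate the individual variables. The proof uses the usual averaging argument for approximately additive functions.

\begin{lem}\label{lem:Lambda}
There are a linear form $\lambda$ in the $t_q$ and polynomials $\Lambda_q$ of weight $0$ such that
\[
 \Lambda_q\equiv t_q-y_q\lambda\pmod{\mm^2}.
\]
Moreover, for all polynomials $\Psi_q$,
\begin{equation}\label{eq:avg2}
 \Bigl\|\sum_q\Lambda_q\Psi_q\Bigr\|\le Y^{1+o(1)}\max_q\|\Psi_q\|.
\end{equation}
\end{lem}

\begin{proof}
All congruences in this proof are modulo $\mm^2$. Write $Z_j\equiv1+\mu_j$, where $\mu_j$ is a linear form, and put $\lambda=\mu_R/R$. For $0\le i,j\le R$, the polynomial
\[
 \Gamma(j,i)=(Z_jZ_i-Z_{j+i})Z_{-j-i}
\]
has weight $0$ and is congruent to $\mu_j+\mu_i-\mu_{j+i}$. For $0\le j\le R$, put
\[
 \Theta_j=\frac1R\Bigl(\sum_{i=0}^{R-1}\Gamma(j,i)-\sum_{i=0}^{j-1}\Gamma(R,i)\Bigr).
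\]
The linear parts telescope, giving $\Theta_j\equiv\mu_j-j\lambda$. For $-R\le j<0$, the same congruence holds with $\Theta_j=Z_jZ_{-j}-1-\Theta_{-j}$. Each $\Theta_j$ has weight $0$ and norm at most $Y^{o(1)}$. Now take
\[
 \Lambda_q=z_qZ_{-y_q}-1-\Theta_{-y_q}.
\]
It has the required linear part, and \eqref{eq:avg2} follows from \eqref{eq:avg} and $|\QQ|\le Y$.
\end{proof}

Let $\LL=b+\sum_qy_qz_q\partial_q$. By \eqref{eq:linear}, this operator multiplies $\prod_{q\in S}z_q$ by $\widehat A(D\cup S)$. For a set $J\subseteq\QQ$ write $\partial_J=\prod_{q\in J}\partial_q$, and for a multilinear polynomial $\Pi$ put
\[
 |\Pi|_*=\max_{|J|\le2}Y^{|J|}\,|\partial_J\Pi(\one)|.
\]

\begin{prp}\label{prp:lift}
Let $\Pi$ be multilinear with $\LL\Pi\in\mm^2$. Then there is a multilinear polynomial $\Psi$ such that
\[
 \LL\Psi=0,\qquad\Psi\equiv\Pi\pmod{\mm^3},\qquad\|\Psi\|\le Y^{o(1)}|\Pi|_* .
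\]
\end{prp}

\begin{proof}
If $|\Pi|_*=0$, take $\Psi=0$. Otherwise we may assume that $|\Pi|_*=1$. We first find a solution that need not be multilinear. Put $Z=Z_{-b}$. The product of $Z$ with any polynomial of weight $0$ is annihilated by $\LL$. Note also that $\LL\mm^{i+1}\subseteq\mm^i$.

Write
\[
 \Pi-\Pi(\one)Z\equiv\sum_qv_qt_q\pmod{\mm^2}.
\]
Then $|v_q|\le Y^{-1+o(1)}$. Applying $\LL$ and evaluating at $\one$ gives $\sum_qv_qy_q=0$. So $\sum_qv_q\Lambda_q\equiv\sum_qv_qt_q$ modulo $\mm^2$, and this polynomial has norm at most $Y^{o(1)}$ by \eqref{eq:avg2}. Consequently
\[
 \Pi-Z\Bigl(\Pi(\one)+\sum_qv_q\Lambda_q\Bigr)\equiv\sum_{q,q'}v_{qq'}t_qt_{q'}\pmod{\mm^3},
\]
where $v_{qq'}=v_{q'q}$ and $|v_{qq'}|\le Y^{-2+o(1)}$. Applying $\LL$ and reducing modulo $\mm^2$ gives $\sum_qv_{qq'}y_q=0$ for every $q'$. Hence $\sum v_{qq'}\Lambda_q\Lambda_{q'}\equiv\sum v_{qq'}t_qt_{q'}$ modulo $\mm^3$. Therefore
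\[
 \Xi=Z\Bigl(\Pi(\one)+\sum_qv_q\Lambda_q+\sum_{q,q'}v_{qq'}\Lambda_q\Lambda_{q'}\Bigr)
\]
has weight $-b$ and is congruent to $\Pi$ modulo $\mm^3$. Two applications of \eqref{eq:avg2} give $\|\Xi\|\le Y^{o(1)}$.

Let $\Psi_1$ consist of the multilinear terms of $\Xi$. Then $\LL\Psi_1=0$ and $\|\Psi_1\|\le\|\Xi\|$. Every monomial $z^\xi$ that is not multilinear satisfies
\[
 \partial_Jz^\xi(\one)\le\sum_{q\in J}\partial_q\partial_Jz^\xi(\one)+\sum_{q\notin J}\partial_q^2\partial_Jz^\xi(\one).
\]
For $|J|\le2$ this yields
\[
 |\partial_J(\Pi-\Psi_1)(\one)|=|\partial_J(\Xi-\Psi_1)(\one)|
 \le2d_{|J|+1}(\Xi)+Yd_{|J|+2}(\Xi)\le Y^{-|J|-1+o(1)}.
\]
In particular, $|\Pi-\Psi_1|_*\le1/2$.

The polynomial $\Pi-\Psi_1$ again satisfies the hypotheses, so we may repeat the construction. We obtain multilinear polynomials $\Psi_1,\Psi_2,\dots$, all annihilated by $\LL$, with
\[
 \|\Psi_i\|\le2^{1-i}Y^{o(1)},\qquad|\Pi-\Psi_1-\dots-\Psi_i|_*\le2^{-i}.
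\]
The space of multilinear polynomials is finite-dimensional, so $\Psi=\sum_i\Psi_i$ converges and has the required properties.
\end{proof}

\section{Construction of the weak complement}\label{sec:con}

For a step function $h$ on $\Z_n\times\Z_m$ and a set $J\subseteq\QQ$, the slice $h(\cdot,J)$ is a step function on $\Z_n$. We look for a weak complement of the form $f=\alpha+h$, so we need $1_A*h=0$. We first prescribe the slices with $|J|\le2$, in the form
\begin{equation}\label{eq:slices}
 h(\cdot,J)=
 \begin{cases}
  h_0,&J=\emptyset,\\
  h_p,&\emptyset\ne J\subseteq\QQ_p,\\
  h_{pr},&J\text{ meets both }\QQ_p\text{ and }\QQ_r,\ p\ne r.
 \end{cases}
\end{equation}
Here $p,r\in I$ and $h_{pr}=h_{rp}$.

Write $O_pg$ for $1_{O_p}*g$, and put $B=\sum_{p\in I}O_p$. For $p\in\PP$,
\begin{equation}\label{eq:conv}
 O_pg(K)=
 \begin{cases}
  (p-1)\,g(K\cup\{p\}),&p\notin K,\\
  g(K\setminus\{p\})+(p-2)\,g(K),&p\in K.
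 \end{cases}
\end{equation}
The same rule applies in each coordinate $q\in\QQ$. It shows that the slices of $1_A*h$ at $J=\emptyset$ and at $J=\{q\}$ with $q\in\QQ_p$ are, respectively,
\begin{align*}
 E_0&=Bh_0+\sum_{p\in I}W_pO_ph_p,\\
 E_p&=Bh_p+O_p(h_0-h_p)+W_pO_ph_p+\sum_{r\ne p}W_rO_rh_{pr}.
\end{align*}

\begin{prp}\label{prp:slices}
There are step functions $h_0,h_p,h_{pr}$ on $\Z_n$, all of mean zero, such that $E_0=0$, $E_p=0$ for every $p\in I$, and
\[
 h_0(\emptyset)=1-\alpha,\qquad-\alpha\le h_0\le1,\qquad|h_p|\le\alpha,\qquad|h_{pr}|\le\alpha.
\]
\end{prp}

\begin{proof}
Call a system of step functions \emph{admissible} if it has the following prescribed values:
\begin{enumerate}
 \item $h_0(\emptyset)=1-\alpha$, and $h_0(K)=-\alpha$ when $|K|\in\{1,2\}$;
 \item $h_p(\emptyset)=h_p([p]\cup[r])=-\alpha$ for all $p,r\in I$;
 \item $h_{pr}([p]\cup[r])=-\alpha$ for all distinct $p,r\in I$.
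\end{enumerate}
Every admissible system satisfies
\begin{equation}\label{eq:auto}
 E_0([s])=0\quad\text{and}\quad E_s([s])=0\qquad\text{for all }s\in I.
\end{equation}
Indeed, by \eqref{eq:conv}, each of these expressions is a sum of $|A|$ prescribed values, counted with multiplicity. One of them is $1-\alpha$ and the others are $-\alpha$.

We say that a step function has \emph{bounded degree} if it vanishes whenever $|K|$ exceeds an absolute constant.

\medskip\noindent\textbf{Step 1: An approximate solution.}
Start with the admissible system whose other values are all zero. We claim that $E_0$ and all $E_p$ are $O(1/k)$.

The value $h_0(\emptyset)$ enters only at the arguments covered by \eqref{eq:auto}. Elsewhere, the terms without a factor $W$ contribute $O(kP\alpha)=Y^{-2+o(1)}$. Each term with such a factor is $O(1/k)$ by \eqref{eq:size}. If $|K|\ge2$, then $O_ph_p(K)\ne0$ requires $|K|=2$ and $p\in K$. If $K\ne[p]$, then $O_rh_{pr}(K)\ne0$ requires $K=[p]\cup[r]$. So at most two such terms occur at each remaining argument, and the claim follows.

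\medskip\noindent\textbf{Step 2: Two inverses of $O_p$.}
Let $T_1$ and $V_1$ be the identity. For $p\in\PP$, define
\[
 T_pg(K)=V_pg(K)=\frac{g(K\setminus\{p\})}{p-1}\qquad\text{if }p\in K,
\]
and
\[
 T_pg(K)=g(K\cup\{p\})-\frac{p-2}{p-1}\,g(K),\qquad V_pg(K)=0\qquad\text{if }p\notin K.
\]
By \eqref{eq:conv}, $T_p$ is the inverse of $O_p$. In particular, it preserves the property of having mean zero. In the supremum norm, $T_p$ has operator norm at most $2$, while $V_p$ has operator norm at most $1/|O_p|$. Operators with different indices commute.

The function $O_pV_pg$ agrees with $g$ at every $K\not\ni p$. At $K\ni p$, its absolute value is at most $|g(K\setminus\{p\})|$. Hence, if $g$ has bounded degree and $I'\subseteq I$, then
\begin{equation}\label{eq:approx}
 \sum_{p\in I'}O_pV_pg=|I'|\,g+O(\|g\|_\infty).
\end{equation}

Below, $U$ stands for either $T$ or $V$, and $\ell=|I|=k+1$. We use $U=V$ only on systems of bounded degree.

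\medskip\noindent\textbf{Step 3: The first correction.}
Let $\varepsilon=\|E_0\|_\infty$. For every $p\in I$, replace $h_p$ by
\[
 h_p-\frac{U_pE_0}{\ell W_p}.
\]
By \eqref{eq:auto}, $E_0(K)=0$ for $|K|\le1$. So $U_pE_0$ vanishes at $\emptyset$ and at every $[p]\cup[r]$, and the system remains admissible.

If $U=V$, the functions change by $O(\alpha\varepsilon)$, and the new $E_0$ is $O(\varepsilon/k)$ by \eqref{eq:approx}. If $U=T$, they change by $O(P\alpha\varepsilon)$, and the new $E_0$ is zero. By \eqref{eq:size}, each $E_p$ changes by $O(\varepsilon/k)$ in the first case and by $O(P\varepsilon/k)$ in the second.

\medskip\noindent\textbf{Step 4: The second correction.}
Now let $\varepsilon=\max_{p\in I}\|E_p\|_\infty$ and $\tau=\sum_{s\in I}W_sO_sE_s$. Then $\|\tau\|_\infty\le\varepsilon/\alpha$. Subtract from $h_{pr}$ the function
\[
 g_{pr}=\frac1{\ell-2}\left(\frac{U_rE_p}{W_r}+\frac{U_pE_r}{W_p}-\frac{U_pU_r\tau}{(\ell-1)W_pW_r}\right),
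\]
which is symmetric in $p$ and $r$. Its value at $[p]\cup[r]$ is a linear combination of $E_p([p])$, $E_r([r])$ and
\[
 \tau(\emptyset)=\sum_{s\in I}W_s|O_s|E_s([s]).
\]
All three vanish by \eqref{eq:auto}, so the system remains admissible. The function $E_0$ is unaffected, and $E_p$ decreases by
\[
 \sum_{r\ne p}W_rO_rg_{pr}
 =\frac1{\ell-2}\left(\sum_{r\ne p}O_rU_rE_p-U_pO_pE_p
 +\frac{U_p}{W_p}\Bigl(\tau-\frac1{\ell-1}\sum_{r\ne p}O_rU_r\tau\Bigr)\right).
\]

If $U=T$, the right-hand side equals $E_p$. So the new $E_p$ are zero, and $g_{pr}=O(P^2\alpha\varepsilon)$.

If $U=V$, then \eqref{eq:approx} and \eqref{eq:size} show that the three terms in the large parentheses are $(\ell-1)E_p+O(\varepsilon)$, $O(\varepsilon)$ and $O(\varepsilon)$. So the new $E_p$ are $O(\varepsilon/k)$, and $g_{pr}=O(\alpha\varepsilon)$.

\medskip\noindent\textbf{Step 5: The exact solution.}
Starting from Step~1, apply the first correction twice and then the second correction twice, always with $U=V$. The degrees remain bounded. The functions change by $O(\alpha/k)$, and $E_0$ and all $E_p$ become $O(k^{-3})$.

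Each function in the system is now bounded by $1$ and is non-zero on at most $(kP)^{O(1)}$ elements of $\Z_n$. By \eqref{eq:param}, its mean has absolute value at most $Y^{-4+o(1)}$. At least half of the elements of $\Z_n$ have support $\PP$. We can therefore make each mean zero by changing the value at $K=\PP$ by at most $Y^{-4+o(1)}=o(\alpha)$. This preserves admissibility and changes $E_0$ and the $E_p$ by at most $Y^{-2+o(1)}$. They are still $O(k^{-3})$, and they now have mean zero.

Finally, apply the first correction and then the second, both with $U=T$. After the first, $E_0=0$ and $E_p=O(Pk^{-4})$. After the second, all $E_p$ vanish as well. These two corrections preserve mean zero, and they change the functions by $O(P^3k^{-4}\alpha)=o(\alpha)$.

The resulting system is admissible, and all its unprescribed values are $o(\alpha)$. This proves the proposition.
\end{proof}

We now combine Propositions~\ref{prp:lift} and~\ref{prp:slices}.

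\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Y=x/2$. All primes in $\PP\cup\QQ$ lie in $[\log x,x]$, so $nm\mid N$. We first construct a weak complement of $A$ in $\Z_n\times\Z_m$.

To a multilinear polynomial $\Psi=\sum_Sw(S)\prod_{q\in S}z_q$ we associate the step function $\Psi^\flat=\sum_Sw(S)\kappa_S$ on $\Z_m$. The mean of $\kappa_S$ over the subgroup $\prod_{q\in J}\Z_q$ is $1$ if $J\subseteq S$, and $0$ otherwise. Hence
\begin{equation}\label{eq:dict}
 \partial_J\Psi(\one)=\sum_{S\supseteq J}w(S)
 =\Bigl(\prod_{q\in J}\frac1q\Bigr)\sum_{J'\subseteq J}\Psi^\flat(J')\prod_{q\in J'}(q-1).
\end{equation}
This system of relations is triangular. So $\Psi\in\mm^{i+1}$ if and only if $\Psi^\flat(J)=0$ for all $|J|\le i$. Write $\LL_D$ for the operator $\LL$ attached to a proper subset $D$ of $\PP$. By \eqref{eq:eigen} and \eqref{eq:linear},
\begin{equation}\label{eq:intertwine}
 1_A*(\kappa_D\otimes\Psi^\flat)=\kappa_D\otimes(\LL_D\Psi)^\flat .
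\end{equation}

Take the functions from Proposition~\ref{prp:slices}. For $|J|\le2$, expand the slice \eqref{eq:slices} as $\sum_D\eta_D(J)\kappa_D$. Only proper subsets $D$ of $\PP$ occur, because the slices have mean zero. By \eqref{eq:wiener},
\[
 |\eta_D(\emptyset)|\le Y^{o(1)},\qquad|\eta_D(J)|\le Y^{-2+o(1)}\quad\text{for }|J|\in\{1,2\}.
\]
Choose multilinear polynomials $\Pi_D$ with $\Pi_D^\flat(J)=\eta_D(J)$ for $|J|\le2$. Formula \eqref{eq:dict} gives $|\Pi_D|_*\le Y^{o(1)}$.

The function $\sum_D\kappa_D\otimes\Pi_D^\flat$ has the slices \eqref{eq:slices}. Since $E_0$ and all $E_p$ vanish, its convolution with $1_A$ vanishes on the slices with $|J|\le1$. By \eqref{eq:intertwine} and the linear independence of the $\kappa_D$, we obtain $\LL_D\Pi_D\in\mm^2$ for every $D$.

Proposition~\ref{prp:lift} now provides multilinear polynomials $\Psi_D$ with
\[
 \LL_D\Psi_D=0,\qquad\Psi_D\equiv\Pi_D\pmod{\mm^3},\qquad\|\Psi_D\|\le Y^{o(1)}.
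\]
Define
\[
 f=\alpha+\sum_{D\subsetneq\PP}\kappa_D\otimes\Psi_D^\flat .
\]
Then $1_A*f=1$ by \eqref{eq:intertwine}. For $|J|\le2$, the slices of $f-\alpha$ are those of Proposition~\ref{prp:slices}. Hence $f(0)=1$, and $f\ge0$ on these slices.

Suppose that $|J|\ge3$, and choose $J_0\subseteq J$ with $|J_0|=3$. For every $S\subseteq\QQ$,
\[
 |\kappa_S(J)|\le\prod_{q\in J_0}\Bigl(1_{q\in S}+\frac1{q-1}\Bigr).
\]
Expanding the product and summing against the absolute values of the coefficients of $\Psi_D$, we get
\[
 |\Psi_D^\flat(J)|\le\sum_{i=0}^3\binom3i\,d_i(\Psi_D)\,Y^{-(3-i)+o(1)}\le Y^{-3+o(1)}.
\]
There are fewer than $2^k=Y^{o(1)}$ sets $D$, and $|\kappa_D|\le1$. So $|f(\cdot,J)-\alpha|\le Y^{-3+o(1)}=o(\alpha)$, and $f$ is positive on this slice.

Thus $f$ is a weak complement of $A$ in $\Z_{nm}$. In $\Z_N=\Z_{nm}\times\Z_{N/nm}$, the function $f\otimes1$ is a weak complement of $A\times\{0\}$, which we again denote by $A$.

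It remains to bound the packings. Fix $p\in\PP$ and distinct $q,q'\in\QQ_p$. Since $O_p-O_p=\Z_p$, the difference set $A-A$ contains the subgroup
\[
 H=\Z_p\times\Z_q\times\Z_{q'},\qquad|H|>PY^2.
\]
If the translates $A+c$, $c\in C$, are pairwise disjoint, then $C$ meets each coset of $H$ at most once. By \eqref{eq:size}, these translates cover at most
\[
 \frac{|A|\,N}{|H|}=O\Bigl(\frac{kN}{P\log Y}\Bigr)=O\Bigl(\frac N{\log x}\Bigr)
\]
elements. In particular, $A$ is not a tile.

If $A$ had a pd-complement $F$, then $F$ would vanish on $H\setminus\{0\}$. This would give
\[
 1=\sum_{u\in H}F(u)=\frac{|H|}N\sum_{\chi\in H^\perp}\widehat F(\chi)\ge\frac{|H|}N\,\widehat F(0)=\frac{|H|}{|A|}>1.
\]
So $A$ is not a pd-tile. Since spectral sets are pd-tiles, $A$ is not spectral either.
\end{proof}

\section{Inductive step for positive definite complements}\label{sec:ind}

The division into two cases below, and the choice of a level all of whose points recur in other levels, are taken from Somlai's argument for spectral sets \cite[Section~3]{Som}. There the level is chosen in a spectrum. Here we choose it in the set itself and use positive definiteness.

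\begin{proof}[Proof of Theorem~\ref{thm:pd}]
Let $f$ be a common pd-complement of a family of subsets of $\Z_n\times\Z_p$. All members of the family have cardinality $np/\sum f$. The Fourier zeros of a set are invariant under multiplication by units, so we may average $f$ over these multiplications, as in \cite{KLMS}. Thus we may assume that
\[
 f(u,0)=f_0(u),\qquad f(u,j)=f_1(u)\quad\text{for }j\ne0.
\]
Taking the Fourier transform in the second coordinate shows that
\[
 g=f_0-f_1\qquad\text{and}\qquad h=f_0+(p-1)f_1
\]
are positive definite on $\Z_n$. So is $f_0=(h+(p-1)g)/p$.

Let $A$ belong to the family. Write $A_j=\{u:(u,j)\in A\}$ for its levels, and put $a_j=1_{A_j}$ and $a=\sum_ja_j$. Equation \eqref{eq:weak} becomes
\begin{equation}\label{eq:level}
 a_j*g+a*f_1=1\qquad\text{for every }j\in\Z_p.
\end{equation}
Summing over $j$ gives $a*h=p$.

\medskip\noindent\textbf{Case 1: $|A|\le n$.}
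Since $p>n$, some level is empty. By \eqref{eq:level}, $a*f_1=1$, and then $a_j*g=0$ for every $j$. Hence $a*f_0=1$. As $f_0\ge0$ and $f_0(0)=1$, this forces $a\le1$.

So every member of the family projects injectively onto a subset of $\Z_n$ with pd-complement $f_0$. By $\mathrm{CC}(n)$, the projections have a common tiling complement $C$. Then $C\times\Z_p$ is a common tiling complement of the family.

\medskip\noindent\textbf{Case 2: $|A|>n$.}
If $\sum g=0$, then $\sum f=p\sum f_0\ge p$, contradicting $\sum f=np/|A|<p$. Thus $\sum g\ne0$. Summing \eqref{eq:level} over $\Z_n$ now shows that all levels have the same cardinality.

Since $f$ vanishes on $(A-A)\setminus\{0\}$, the function $f_1$ vanishes on $A_i-A_j$ whenever $i\ne j$. Two levels must share a point, so $f_1(0)=0$ and $h(0)=1$.

Put $e_j=\langle a_j*f_1,a_j\rangle$. Pairing \eqref{eq:level} for the level $i$ with $a_j$ gives
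\[
 \langle a_i*g,a_j\rangle+e_j=|A_j|.
\]
The first term is symmetric in $i$ and $j$, because $g$ is even. Hence all $e_j$ are equal.

At most $n$ levels contain a point that occurs in no other level. As $p>n$, there is a level $A_{j_0}$ each of whose points also lies in another level. Then $f_1$ vanishes on $A_{j_0}-A_{j_0}$. So $e_{j_0}=0$, and therefore every $e_j$ is zero.

For $i\ne j$, put $d=a_i-a_j$. We have $d*g=0$ by \eqref{eq:level}, and $h=g+pf_1$. Consequently
\[
 \langle d*h,d\rangle=p\,\langle d*f_1,d\rangle=p\,(e_i+e_j)=0.
\]
Since $h$ is positive definite, $d*h=0$. Together with $a*h=p$, this gives $a_j*h=1$ for every $j$.

Thus $h$ is a common pd-complement of all levels of all members of the family. By $\mathrm{CC}(n)$, these levels have a common tiling complement $C$. Then $C\times\{0\}$ is a common tiling complement of the family.
\end{proof}

\section{Extension of this work}

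\noindent\textbf{Positive definite complements for all square-free orders:}
Corollary~\ref{cor:pd} shows that pd-tiles are tiles for square-free orders with rapidly growing primes. We do not know whether the growth condition can be removed. Our set fails to be a pd-tile because its difference set contains a subgroup larger than the set itself. Any counterexample for pd-tiles must avoid this.

\medskip\noindent\textbf{The number of prime factors:}
The orders in Theorem~\ref{thm:main} have very many prime factors, and we have made no attempt to reduce their number. It would be interesting to determine the least number of prime factors of a square-free $N$ for which $\Z_N$ contains a weak tile that does not tile.

\end{document}
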